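# Khrushchev's formula for arbitrary unitaries, and Khrushchev's theorems for matrix measures

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cedzich, Grünbaum, Velázquez, Werner and Werner proved a product formula for the Schur functions of a unitary that has an overlapping factorization, and deduced Khrushchev's formula for matrix measures. We remove the factorization hypothesis and compute the optimal error in the formula for every unitary. We then determine when the two matrix Khrushchev formulas converge, find all their limits in closed form, and classify ratio asymptotics. Finally, we show that Khrushchev's theorem on $L^2$ convergence of Schur approximants holds for matrix measures under a rank condition, and fails without it in every dimension $d\ge2$.

## 1. Introduction

### 1.1. Previous results

Let $U$ be a unitary on a separable Hilbert space $\mathcal H$. Let $P$ be the orthogonal projection onto a closed subspace $V$, and put $Q=1-P$. The Schur function of $V$ is
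$$f^U_V(z)=P(U-zQ)^{-1}|_V,\qquad |z|<1 .$$

Fix $\mathcal H=\mathcal H_L\oplus\mathcal H_C\oplus\mathcal H_R$. Write $\mathcal H_{LC}=\mathcal H_L\oplus\mathcal H_C$ and $\mathcal H_{CR}=\mathcal H_C\oplus\mathcal H_R$, with projections $P_L,P_{LC}$, etc. Put
$$X=P_RU|_{\mathcal H_L}:\mathcal H_L\to\mathcal H_R .$$
An *overlapping pair* $(A,B)$ consists of unitaries on $\mathcal H_{LC}$ and $\mathcal H_{CR}$, extended to $\mathcal H$ by the identity. A closed subspace is *admissible* if it has the form $V=V_L\oplus\mathcal H_C\oplus V_R$ with $V_L\subset\mathcal H_L$ and $V_R\subset\mathcal H_R$. Define
$$\Delta_V=f_V^U-\big(1_{V_L}\oplus f^B_{\mathcal H_C\oplus V_R}\big)\big(f^A_{V_L\oplus\mathcal H_C}\oplus1_{V_R}\big).$$

The main result of [CGVWW, Theorems 2.4 and 2.5] has two parts. First, $U=AB$ for some overlapping pair if and only if $X=0$ and $\operatorname{rank}P_{LC}UP_{CR}=\dim\mathcal H_C$. Second, in that case $\Delta_V=0$ for all admissible $V$. Grünbaum and Velázquez [GV] extended the product rule to Banach spaces and gave an additive analogue, again assuming an exact splitting. Sakhnovich [Sa] gave interpolation analogues.

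The principal application concerns a non-trivial $d\times d$ matrix probability measure $\mu$ on the unit circle $\mathbb T$. We use the normalizations of [DPS, CGVWW]. Let $\alpha_n$ be the Verblunsky coefficients, so $\|\alpha_n\|<1$, and let $\varphi_n^L,\varphi_n^R$ be the orthonormal polynomials. Write $s[\gamma_0,\gamma_1,\dots]$ for the Schur function with parameters $\gamma_j$, and set
$$f_n=s[\alpha_n,\alpha_{n+1},\dots],\qquad b_n=s[-\alpha_{n-1}^\dagger,\dots,-\alpha_0^\dagger,1],\qquad f^{[n]}=s[\alpha_0,\dots,\alpha_{n-1},0,0,\dots].$$
Thus $f=f_0$ is the Schur function of $\mu$. By [CGVWW, Theorem 4.3], the measures
$$d\nu_n^L=\varphi_n^L\,d\mu\,(\varphi_n^L)^\dagger,\qquad d\nu_n^R=(\varphi_n^R)^\dagger\,d\mu\,\varphi_n^R$$
have Schur functions $b_nf_n$ and $f_nb_n$. Equivalently, their Carathéodory functions are
$$F_n^L=(1+zb_nf_n)(1-zb_nf_n)^{-1},\qquad F_n^R=(1+zf_nb_n)(1-zf_nb_n)^{-1}.\tag{1}$$

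Let $m$ be normalized Lebesgue measure and $\mu'$ the density of the absolutely continuous part of $\mu$. For $d=1$, Khrushchev [K1, K2] used (1) to obtain the following (see also [Si, Chapter 9] and [BRZ]).

- **(K1)** A classification of the measures for which $\nu_n$ converges weakly, and of those with ratio asymptotics.
- **(K2)** $\mu'>0$ a.e. if and only if $f_n\to0$ in $L^2(m)$.
- **(K3)** $f^{[n]}\to f$ in $L^2(m)$ if and only if $\mu$ is singular or $\alpha_n\to0$.

Damanik, Pushnitski and Simon [DPS] called the matrix extension of Khrushchev's methods "an important open question". Besides (1), the known matrix results include Rakhmanov's theorem [VA] and a matrix Szegő theorem [DHKT]. To my knowledge, the matrix forms of (K1) and (K3) have remained open.

### 1.2. New results

Let $\|\cdot\|_1$ be the trace norm, and put $\|\Delta\|_{H^1}=\sup_{r<1}\int\|\Delta(r\zeta)\|_1\,dm(\zeta)$. Consider the index condition
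$$\dim(\mathcal H_{CR}\cap U^\dagger\mathcal H_{LC})=\dim\mathcal H_C+\dim(\mathcal H_R\cap U\mathcal H_L).\tag{I}$$

**Theorem 1.** *For every unitary $U$,*
$$\min_{(A,B)}\ \sup_{V\text{ admissible}}\|\Delta_V\|_{H^1}=\begin{cases}2\|X\|_1&\text{if (I) holds},\\ \infty&\text{otherwise}.\end{cases}$$
*If (I) holds, one minimizing pair also satisfies, for all admissible $V$ and $|z|<1$,*
$$\operatorname{rank}\Delta_V(z)\le\operatorname{rank}X,\qquad\|\Delta_V(z)\|\le\frac{2\|X\|}{1-|z|^2}.$$
*Condition (I) is automatic if $\mathcal H_L$ or $\mathcal H_R$ is finite-dimensional.*

When $X=0$, condition (I) is the rank condition of [CGVWW]. So both parts of their main result form the case $X=0$ of Theorem 1.

For $k\ge1$ and $n\ge k$, put
$$S_k^L(n)=\sum_{j=n-k}^{n-1}\alpha_j^\dagger\alpha_{j+k},\qquad S_k^R(n)=\sum_{j=n-k}^{n-1}\alpha_{j+k}\alpha_j^\dagger.\tag{2}$$
A *right limit* of $(\alpha_n)$ is a sequence $\gamma_n=\lim_i\alpha_{n+n_i}$, $n\in\mathbb Z$, where $n_i\to\infty$.

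Call a scalar sequence $x=(x_n)_{n\in\mathbb Z}$ *elementary* if it has one of the two forms in Khrushchev's classification:

- At most one term is nonzero. Put $F_x=1$.
- It vanishes off $r+k\mathbb Z$, and $x_{r+lk}$ equals $\omega\lambda^la$ for even $l$ and $\omega\lambda^l\tilde a$ for odd $l$. Here $k\ge1$, $\omega,\lambda\in\mathbb T$ and $a,\tilde a\in(0,1]$. Put
$$F_x(z)=\Big(1+\frac{4w(a+\tilde aw)(\tilde a+aw)}{(1-w^2)^2}\Big)^{-1/2},\qquad w=\lambda z^k .$$

Inverse square roots always denote power series with constant term $1$.

**Theorem 2.** *The sequences $\nu_n^L$ and $\nu_n^R$ both converge weakly if and only if the limits $S_k^L=\lim_nS_k^L(n)$ and $S_k^R=\lim_nS_k^R(n)$ exist for every $k\ge1$. In that case the limit measures have Carathéodory functions*
$$F^\bullet(z)=\Big(1+4\sum_{k\ge1}S_k^\bullet z^k\Big)^{-1/2},\qquad\bullet\in\{L,R\}.\tag{3}$$
*Moreover, every right limit then has the form*
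$$\gamma_n=W_R\operatorname{diag}(x_n^{(1)},\dots,x_n^{(d)})W_L^\dagger$$
*with constant unitaries $W_L,W_R$ and elementary sequences $x^{(i)}$, and*
$$F^\bullet=W_\bullet\operatorname{diag}(F_{x^{(1)}},\dots,F_{x^{(d)}})W_\bullet^\dagger .$$
*All such pairs of limits occur. Both sequences converge to $m\cdot1$ if and only if $\alpha_n^\dagger\alpha_{n+k}\to0$ and $\alpha_{n+k}\alpha_n^\dagger\to0$ for every $k\ge1$.*

No commutativity is assumed: convergence forces it in the limit. The proof of the equivalence and of (3) also works for contractions $\alpha_n$ on an arbitrary Hilbert space, with convergence meaning norm convergence of each Taylor coefficient of (1).

Let $\rho_n^L=(1-\alpha_n^\dagger\alpha_n)^{1/2}$ and $\rho_n^R=(1-\alpha_n\alpha_n^\dagger)^{1/2}$, and let $*$ denote the reversed polynomial. The matrix versions of the ratio of consecutive reversed monic polynomials are
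$$Y_n^L=(\varphi_n^{L,*})^{-1}\varphi_{n+1}^{L,*}\rho_n^L,\qquad Y_n^R=\rho_n^R\varphi_{n+1}^{R,*}(\varphi_n^{R,*})^{-1}.$$

**Theorem 3.** *Both $Y_n^L$ and $Y_n^R$ converge locally uniformly in the disc if and only if $\alpha_n^\dagger\alpha_{n+k}$ and $\alpha_{n+k}\alpha_n^\dagger$ converge for every $k\ge1$. Then Theorem 2 applies, and each $x^{(i)}$ is geometric or has at most one nonzero term. The limits are determined by $Y^\bullet(0)=1$ and $2z(Y^\bullet)'=(1-F^\bullet)Y^\bullet$.*

**Theorem 4.**

*(a) $\det\mu'>0$ a.e. if and only if $f_n\to0$ in $L^2(m)$.*

*(b) Suppose $\operatorname{rank}\mu'(\zeta)\in\{0,d\}$ for a.e. $\zeta$. Then $f^{[n]}\to f$ in $L^2(m)$ if and only if $\mu$ is singular or $\alpha_n\to0$.*

*(c) For every $d\ge2$ there is a non-trivial measure with $\alpha_n\to0$ for which $f^{[n]}$ does not converge in $L^2(m)$.*

Parts (a) and (b) adapt scalar arguments. Part (c) shows that (K3) itself is false for matrices.

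I do not classify the measures for which only one of $\nu_n^L,\nu_n^R$ converges, nor give an $L^2$ criterion at intermediate rank.

## 2. Proof of Theorem 1

**Step 1: the exact product rule.** We include a short proof of the rule of [CGVWW]. Write $Q=Q_L+Q_R$, where the summands project onto $\mathcal H_L\ominus V_L$ and $\mathcal H_R\ominus V_R$. For an overlapping pair, $AQ_R=Q_R$ and $Q_LB=Q_L$. Hence
$$AB-zQ=(A-zQ_L)(B-zQ_R).$$
Invert this identity and insert $1=P+Q_L+Q_R$ between the factors. Since $P(B-zQ_R)^{-1}Q_L=0$ and $Q_R(A-zQ_L)^{-1}P=0$, we get
$$f_V^{AB}=P(B-zQ_R)^{-1}P\,(A-zQ_L)^{-1}|_V=(1\oplus f^B_{\mathcal H_C\oplus V_R})(f^A_{V_L\oplus\mathcal H_C}\oplus1).$$
Consequently, for any $U$,
$$\Delta_V(z)=P(U-zQ)^{-1}(AB-U)(AB-zQ)^{-1}|_V.\tag{4}$$

**Step 2: estimates for (4).** Given $x\in\mathcal H$, let $y_n=(U^\dagger Q)^nU^\dagger x$. Then $P(U-zQ)^{-1}x=\sum z^nPy_n$ and $\|Py_n\|^2=\|y_n\|^2-\|y_{n+1}\|^2$. Therefore
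$$\|P(U-zQ)^{-1}x\|_{H^2}\le\|x\|,\qquad\|P(U-zQ)^{-1}\|\le(1-|z|^2)^{-1/2}.$$
The same bounds hold with $(AB)^\dagger$ in place of $U$. Apply the second bound to (4). Apply the first, with Cauchy–Schwarz, to each term in the singular value expansion of $U-AB$ when this operator is trace class. The result is
$$\|\Delta_V(z)\|\le\frac{\|U-AB\|}{1-|z|^2},\qquad\|\Delta_V\|_{H^1}\le\|U-AB\|_1.\tag{5}$$
The second inequality is an equality for $V=\mathcal H$, where $\Delta_V=U^\dagger-(AB)^\dagger$.

**Step 3: an optimal pair.** We use a form of the CS decomposition. Put $D=(1-X^\dagger X)^{1/2}$ and $D_*=(1-XX^\dagger)^{1/2}$. Let $\Theta$ be the identity on $\mathcal H_C$ and the Julia unitary
$$\begin{pmatrix}D&-X^\dagger\\X&D_*\end{pmatrix}\quad\text{on }\mathcal H_L\oplus\mathcal H_R .$$

Regard $T=P_RU|_{\mathcal H_{CR}}$ as an operator on $\mathcal H_{CR}$. Then $TT^\dagger=0\oplus D_*^2$, and
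$$\ker T=\mathcal H_{CR}\cap U^\dagger\mathcal H_{LC},\qquad\ker T^\dagger=\mathcal H_C\oplus(\mathcal H_R\cap U\mathcal H_L).$$
Under (I), the polar factor of $T$ extends to a unitary $B_0$ on $\mathcal H_{CR}$, so $T=D_*P_RB_0$. It follows that $P_R\Theta B_0=P_RU$. The unitary $A_0=UB_0^\dagger\Theta^\dagger$ thus satisfies $P_RA_0=P_R$, so it is the identity on $\mathcal H_R$. Hence $(A_0,B_0)$ is an overlapping pair and $U=A_0\Theta B_0$.

The operators $\Lambda_L=D-i|X|$ and $\Lambda_R=D_*-i|X^\dagger|$ are unitaries on $\mathcal H_L$ and $\mathcal H_R$. Extend them by the identity, and put $A=A_0\Lambda_L$ and $B=\Lambda_RB_0$. Then $U-AB=A_0(\Theta-\Lambda_L\Lambda_R)B_0$. The middle factor vanishes on $\mathcal H_C$. With the polar decomposition $X=W|X|$, its restriction to $\mathcal H_L\oplus\mathcal H_R$ is
$$\begin{pmatrix}i|X|&-X^\dagger\\X&i|X^\dagger|\end{pmatrix}=\begin{pmatrix}i\\W\end{pmatrix}|X|\begin{pmatrix}1&iW^\dagger\end{pmatrix}.$$
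So $U-AB$ has rank at most $\operatorname{rank}X$, norm at most $2\|X\|$, and trace norm at most $2\|X\|_1$. With (4) and (5), this proves all the upper bounds.

**Step 4: the lower bound.** Let $(A,B)$ be any overlapping pair with $U-AB$ trace class. Write $Z=U(AB)^\dagger$ in blocks $Z_{ij}$ relative to $\mathcal H_R\oplus\mathcal H_{LC}$. Since $AB\mathcal H_L\subset\mathcal H_{LC}$, we have $\|X\|_1\le\|Z_{12}\|_1$.

The operator $Z_{11}$ is a compact perturbation of the identity, so it has index zero. Therefore
$$Z_{12}Z_{12}^\dagger=1-Z_{11}Z_{11}^\dagger\quad\text{and}\quad Z_{21}^\dagger Z_{21}=1-Z_{11}^\dagger Z_{11}$$
are unitarily equivalent. With $J=2P_R-1$, the off-diagonal part of $Z$ is $\frac12[(Z-1)-J(Z-1)J]$. Thus
$$2\|X\|_1\le\|Z_{12}\|_1+\|Z_{21}\|_1\le\|Z-1\|_1=\|U-AB\|_1 .$$

Also, $P_RU:\mathcal H_{CR}\to\mathcal H_R$ is a compact perturbation of the coisometry $P_RB$. It is therefore semi-Fredholm, with finite-dimensional cokernel and index $\dim\mathcal H_C$. This gives (I). So the minimum is infinite when (I) fails.

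If $\dim\mathcal H_R<\infty$, every bounded operator $\mathcal H_{CR}\to\mathcal H_R$ has index $\dim\mathcal H_C$, so (I) holds. If $\dim\mathcal H_L<\infty$, apply the same observation to $P_LU^\dagger:\mathcal H_{LC}\to\mathcal H_L$. ∎

## 3. Proofs of Theorems 2 and 3

The use of right limits follows [BRZ], and the examination of the first nonzero Taylor coefficient comes from the scalar theory. The new point is that the operators in this coefficient are central.

### 3.1. The Schur recursion

For a contraction $\gamma:\mathcal K_L\to\mathcal K_R$ between Hilbert spaces, put $\rho^L=(1-\gamma^\dagger\gamma)^{1/2}$, $\rho^R=(1-\gamma\gamma^\dagger)^{1/2}$, and
$$\Phi_\gamma(h)=\gamma+z\rho^Rh(1+z\gamma^\dagger h)^{-1}\rho^L.\tag{6}$$
For $\|\gamma\|<1$ this is the inverse Schur step, with the equivalent forms
$$\Phi_\gamma(h)=(\rho^R)^{-1}(\gamma+zh)(1+z\gamma^\dagger h)^{-1}\rho^L=\rho^R(1+zh\gamma^\dagger)^{-1}(\gamma+zh)(\rho^L)^{-1}.\tag{7}$$

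The recursion $s[\gamma_0,\gamma_1,\dots]=\Phi_{\gamma_0}(s[\gamma_1,\dots])$ defines a formal power series for every sequence of contractions. Its $l$-th coefficient is a universal noncommutative polynomial in $\gamma_0,\dots,\gamma_l$, their adjoints and their defect operators.

The Szegő recursions [DPS] read
$$\rho_n^L\varphi_{n+1}^L=z\varphi_n^L-\alpha_n^\dagger\varphi_n^{R,*},\qquad\varphi_{n+1}^R\rho_n^R=z\varphi_n^R-\varphi_n^{L,*}\alpha_n^\dagger .$$
Together with their reversals and (7), they give by induction $b_n=\varphi_n^L(\varphi_n^{R,*})^{-1}=(\varphi_n^{L,*})^{-1}\varphi_n^R$. Hence
$$Y_n^L=1-zb_n\alpha_n,\qquad Y_n^R=1-z\alpha_nb_n.\tag{8}$$

For a two-sided sequence of contractions $(\gamma_n)$, set
$$f_n=s[\gamma_n,\gamma_{n+1},\dots],\qquad b_n=s[-\gamma_{n-1}^\dagger,-\gamma_{n-2}^\dagger,\dots].$$
Define $F_n^\bullet$, $S_k^\bullet(n)$ and $Y_n^\bullet$ by (1), (2) and (8), with $\gamma$ in place of $\alpha$. Put
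$$C_k^L(n)=\gamma_n^\dagger\gamma_{n+k},\qquad C_k^R(n)=\gamma_{n+k}\gamma_n^\dagger .$$
We consider four hypotheses, each imposed for both $\bullet=L$ and $\bullet=R$:

- **(F)** $F_n^\bullet$ is independent of $n$.
- **(S)** Every $S_k^\bullet(n)$ is independent of $n$.
- **(Y)** $Y_n^\bullet$ is independent of $n$.
- **(C)** Every $C_k^\bullet(n)$ is independent of $n$.

### 3.2. Rigidity

A pair of operators $(T_L,T_R)$ *commutes with* $\gamma$ if $T_R\gamma_n=\gamma_nT_L$ and $T_L\gamma_n^\dagger=\gamma_n^\dagger T_R$ for all $n$. Call $\gamma$ *irreducible* if every such pair is a scalar multiple of $(1,1)$.

**Lemma 5.** *Let $\gamma$ be irreducible and satisfy one of the four hypotheses. Then either $\gamma=0$, or both spaces are one-dimensional and $\gamma$ is elementary.*

*Proof.* Assume $\gamma\ne0$. Suppose first that some $C_k^\bullet(n)$ is nonzero, and take the least such $k$. Then
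$$\gamma_i^\dagger\gamma_j=0,\qquad\gamma_j\gamma_i^\dagger=0\qquad(0<|i-j|<k).\tag{9}$$
We claim that, modulo $z^k$,
$$f_n\equiv\sum_{j=0}^{k-1}z^j\gamma_{n+j},\qquad b_n\equiv-\sum_{j=0}^{k-1}z^j\gamma_{n-1-j}^\dagger.\tag{10}$$
The first congruence holds modulo $z$. Suppose it holds for all $n$ modulo $z^l$, where $l<k$. By (9), both $\gamma_n^\dagger f_{n+1}$ and $f_{n+1}\gamma_n^\dagger$ vanish modulo $z^l$. So the defect operators and the inverse in (6) act trivially on $f_{n+1}$ to that order, and $f_n\equiv\gamma_n+zf_{n+1}$ modulo $z^{l+1}$. This proves the first congruence. The second follows by applying the first to the sequence $(-\gamma_{-n}^\dagger)$.

By (9) and (10), modulo $z^{k+1}$,
$$F_n^\bullet\equiv1-2z^kS_k^\bullet(n),\qquad Y_n^\bullet\equiv1+z^kC_k^\bullet(n-k).\tag{11}$$
Also $S_k^\bullet(n+1)-S_k^\bullet(n)=C_k^\bullet(n)-C_k^\bullet(n-k)$. Each hypothesis therefore makes $C_k^L(n)$ and $C_k^R(n)$ periodic in $n$ with period $k$.

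Fix $r$ and write $C^\bullet=C_k^\bullet(r)$. We show that $(C^L,C^R)$ commutes with $\gamma$. If $n\equiv r\pmod k$, periodicity gives
$$\gamma_nC^L=\gamma_n\gamma_{n-k}^\dagger\gamma_n=C^R\gamma_n,\qquad C^L\gamma_n^\dagger=\gamma_n^\dagger\gamma_{n+k}\gamma_n^\dagger=\gamma_n^\dagger C^R .$$
Otherwise choose $j\equiv r$ with $j<n<j+k$. Writing $C^\bullet=C_k^\bullet(j)$ and using (9), we get
$$\gamma_nC^L=C^R\gamma_n=0,\qquad C^L\gamma_n^\dagger=\gamma_n^\dagger C^R=0.\tag{12}$$

By irreducibility, $(C^L,C^R)=c\,(1,1)$. Choose $r$ so that $c\ne0$. Then (12) shows that $\gamma_n=0$ for $n\not\equiv r$. For $n\equiv r$, the operator $\gamma_n$ is invertible and $\gamma_{n+k}=c(\gamma_n^\dagger)^{-1}$. Thus every $\gamma_n$ is a scalar multiple of $\gamma_r$ or of $(\gamma_r^\dagger)^{-1}$. It follows that $(\gamma_r^\dagger\gamma_r,\gamma_r\gamma_r^\dagger)$ commutes with $\gamma$, and so is scalar. Hence $\gamma_n=x_nW$ for a single unitary $W$. The relations $\bar x_nx_{n+k}=c$ for $n\equiv r$ make $x$ elementary, with $\lambda=c/|c|$.

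Suppose instead that all $C_k^\bullet(n)$ vanish, and choose $\gamma_r\ne0$. Again $(\gamma_r^\dagger\gamma_r,\gamma_r\gamma_r^\dagger)$ commutes with $\gamma$. So $\gamma_r$ is a multiple of a unitary $W$, and the other terms vanish.

In both cases $(T,WTW^\dagger)$ commutes with $\gamma$ for every $T$. The spaces are therefore one-dimensional. ∎

**Lemma 6.** *An elementary sequence $x$ has $F_n^\bullet=F_x$ for all $n$, and*
$$(F_n^\bullet)^{-2}=1+4\sum_{j\ge1}S_j^\bullet(n)z^j.\tag{13}$$
*If it satisfies (Y) or (C), it is geometric or has at most one nonzero term, and*
$$S_j^\bullet(n)=jC_j^\bullet(n),\qquad2z(Y_n^\bullet)'=(1-F_n^\bullet)Y_n^\bullet.\tag{14}$$

*Proof.* For scalars the left and right quantities coincide. If at most one term is nonzero, then $b_nf_n=b_nx_n=0$ and all claims are immediate.

Otherwise let $h=s[a,\tilde a,a,\dots](w)$ and $\tilde h=s[\tilde a,a,\tilde a,\dots](w)$. By (6), a leading zero parameter multiplies a Schur function by $z$. Inserting $k-1$ zeros after each parameter replaces $z$ by $z^k$. Finally, $s[(\omega\lambda^ly_l)_l](z)=\omega\,s[(y_l)_l](\lambda z)$. These rules give, for every $n$,
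$$zb_nf_n=-p,\qquad p:=wh\tilde h .$$
The Schur recursion gives $h-w\tilde h=a(1-p)$ and $\tilde h-wh=\tilde a(1-p)$. Solving for $h,\tilde h$ and multiplying, we find
$$\frac{F_n^{-2}-1}4=\frac p{(1-p)^2}=\frac{w(a+\tilde aw)(\tilde a+aw)}{(1-w^2)^2}.$$
On the other hand, $S_j(n)=0$ unless $j=lk$. The value $S_{lk}(n)$ is $l\lambda^la\tilde a$ for odd $l$ and $\frac l2\lambda^l(a^2+\tilde a^2)$ for even $l$. Hence
$$\sum_jS_j(n)z^j=\frac{a\tilde a\,w(1+w^2)+(a^2+\tilde a^2)w^2}{(1-w^2)^2}.$$
This is the same function, which proves (13).

Under (Y) or (C), the quantity $C_k(n)$ is independent of $n$, using (11) in the first case. This forces $k=1$. Under (C), constancy of $C_2(n)$ gives $a=\tilde a$. Under (Y), the two values $1+aw\tilde h$ and $1+\tilde awh$ of $Y_n$ agree. Their $w^2$ coefficients are $a^2(1-\tilde a^2)$ and $\tilde a^2(1-a^2)$, so again $a=\tilde a$.

Thus $x$ is geometric, and the first identity in (14) follows. The function $Y=1+awh$ satisfies $Y^2-(1+w)Y+(1-a^2)w=0$. Differentiating gives
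$$1-\frac{2zY'}Y=\frac{1-w}{2Y-1-w}=\frac{1-w}{\sqrt{(1-w)^2+4a^2w}}=F_x .\qquad∎$$

**Proposition 7.** *Let $(\gamma_n)_{n\in\mathbb Z}$ be contractions in a unital $C^*$-algebra $\mathfrak A$. Each of the four hypotheses implies (13). Each of (Y) and (C) implies (14).*

*Proof.* Let $\mathfrak B\subset M_2(\mathfrak A)$ be the $C^*$-algebra generated by the two diagonal projections and the matrices $\left(\begin{smallmatrix}0&0\\\gamma_n&0\end{smallmatrix}\right)$. Coefficient by coefficient, the hypotheses and conclusions are identities in the diagonal corners of $\mathfrak B$.

An irreducible representation of $\mathfrak B$ yields an irreducible sequence satisfying the same hypothesis. By Lemmas 5 and 6, the conclusions hold in that representation. Irreducible representations separate the points of $\mathfrak B$. ∎

### 3.3. Conclusion of the proofs

Weak convergence of $\nu_n^\bullet$ is equivalent to coefficientwise convergence of $F_n^\bullet$. By (8) the functions $Y_n^\bullet$ are uniformly bounded in the disc. So their locally uniform convergence is also equivalent to coefficientwise convergence.

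Let $\mathfrak A$ be the $C^*$-algebra of bounded matrix sequences modulo sequences tending to zero. Let $\gamma_n\in\mathfrak A$ be the class of $(\alpha_{j+n})_j$. Each coefficient formed from $\gamma$ at position $n$ is the class of the corresponding coefficients formed from $\alpha$ at positions $j+n$. A bounded sequence converges exactly when its class is that of a constant sequence.

If both $F_j^\bullet$ converge, then $\gamma$ satisfies (F). If all $S_k^\bullet(j)$ converge, then $\gamma$ satisfies (S). In either case (13) holds in $\mathfrak A$. It expresses the coefficients of $F_0^\bullet$ and the elements $S_k^\bullet(0)$ as polynomials in one another. So if one family consists of classes of constants, the other does too. This proves the equivalence in Theorem 2 and formula (3). Finite dimension has not been used.

In the same way, (13) and (14) express the coefficients of $Y_0^\bullet$ and the elements $C_k^\bullet(0)$ as polynomials in one another. This proves the equivalence and the differential equation in Theorem 3.

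Now let $\gamma$ be a right limit. Under the conditions of Theorem 2 it has $F_n^\bullet=F^\bullet$ for all $n$. Decompose $\mathbb C^d\oplus\mathbb C^d$ into irreducible summands. By Lemma 5, those on which $\gamma\ne0$ have dimensions $(1,1)$ and carry elementary sequences. The remaining parts of the two copies of $\mathbb C^d$ have equal dimension and carry zero sequences. This gives the stated form of $\gamma$. Lemma 6 gives the form of $F^\bullet$ and the additional restriction in Theorem 3.

Conversely, for any $\gamma$ of this form, $\alpha_n=\frac n{n+1}\gamma_n$ realizes the corresponding limits.

Finally, $F_x=1$ exactly when $x$ has at most one nonzero term. So if both limits are $m\cdot1$, all $C_k^\bullet(n)$ vanish in every right limit. By compactness, the corresponding products of the $\alpha_n$ tend to zero. The converse follows from (3). ∎

**Remark.** Both sequences are needed in Theorem 2. Take $\alpha_n=W^n\alpha$, where $\alpha=\operatorname{diag}(\frac12,\frac14)$ and $W$ is rotation by $\pi/4$. Then $f_n=W^nf_0$ and $b_nW^n=s[-\alpha W,\dots,-\alpha W^n,W^n]$, so $b_nf_n$ converges. Its value at $0$ is $-\alpha W\alpha$, which is not normal. Thus $\nu_n^L$ has a limit that is not unitarily diagonalizable.

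## 4. Proof of Theorem 4(a) and (b)

Let $E=\{\det\mu'>0\}$ and $E_0=\{\mu'=0\}$. We use two standard facts from [DPS, Section 3]. The matrix $\varphi_n^L$ is invertible on $\mathbb T$. The Bernstein–Szegő densities $\sigma_n=((\varphi_n^L)^\dagger\varphi_n^L)^{-1}$ satisfy $\sigma_n\,dm\to d\mu$ weakly.

Put $G_n=zb_nf_n$. Since $b_n$ is unitary on $\mathbb T$, taking real parts in (1) gives, almost everywhere,
$$p_n:=\varphi_n^L\mu'(\varphi_n^L)^\dagger=(1-G_n^\dagger)^{-1}(1-f_n^\dagger f_n)(1-G_n)^{-1}.\tag{15}$$
Hence, up to null sets, $E=\{\|f_n\|<1\}$ for every $n$, and $f$ is unitary on $E_0$.

The next lemma adapts arguments of [MNT] and [K1]; compare [VA].

**Lemma 8.** *If $m(E)=1$, or if $\nu_n^L\to m\cdot1$ weakly, then $\int_E\|f_n\|^2dm\to0$. If $m(E)>0$ and $\int_E\|f_n\|^2dm\to0$, then $\alpha_n\to0$.*

*Proof.* We may assume $m(E)>0$. Given $\varepsilon>0$, choose a compact $K\subset E$ with $m(E\setminus K)<\varepsilon$, on which $\mu'$ is continuous and the singular part of $\mu$ vanishes. Either hypothesis of the first assertion gives
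$$\limsup_n\int_K\operatorname{tr}p_n\,dm\le\limsup_n\operatorname{tr}\nu_n^L(K)\le d\cdot m(E).$$

Extend $(\mu')^{-1}|_K$ to a continuous positive definite function $q$ on $\mathbb T$. Choose continuous scalar functions $\chi_j\downarrow1_K$. On $K$ we have $\operatorname{tr}p_n^{-1}=\operatorname{tr}(q\sigma_n)$, so
$$\limsup_n\int_K\operatorname{tr}p_n^{-1}\,dm\le\inf_j\int\chi_j\operatorname{tr}(q\,d\mu)=d\cdot m(K).$$
Thus $\limsup_n\int_K\operatorname{tr}(p_n+p_n^{-1}-2)\,dm\le d\varepsilon$. Now $x+x^{-1}-2=(x-1)^2/x$, and $\varepsilon$ is arbitrary. Markov's inequality shows that $p_n\to1$ in measure on $E$.

By (15),
$$2f_n^\dagger f_n-G_n-G_n^\dagger=(1-G_n^\dagger)(1-p_n)(1-G_n).$$
The left side is uniformly bounded, and the right side tends to zero in measure on $E$. It remains to show that $\int_EG_n\,dm\to0$. If $m(E)=1$, this integral is $G_n(0)=0$. Under the other hypothesis, $G_n\to0$ coefficientwise, hence weakly in $L^2$.

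For the second assertion, subharmonicity and Jensen's inequality give
$$\log\|\alpha_n\|\le\int_E\log\|f_n\|\,dm\le\frac{m(E)}2\log\Big(\frac1{m(E)}\int_E\|f_n\|^2dm\Big)\to-\infty.\qquad∎$$

Part (a) follows, because $\|f_n\|=1$ a.e. off $E$.

For a finite word $\pi=(\gamma_0,\dots,\gamma_{\ell-1})$ of strict matrix contractions, write $\Phi_\pi=\Phi_{\gamma_0}\circ\dots\circ\Phi_{\gamma_{\ell-1}}$. For fixed $z\in\mathbb T$ this is a holomorphic automorphism of the open matrix unit ball [DPS, Section 1.3]. It preserves the Carathéodory distance $\delta$, which induces the usual topology and satisfies $\delta(0,h)=\operatorname{artanh}\|h\|$.

With $\pi=(\alpha_0,\dots,\alpha_{n-1})$ we have $f=\Phi_\pi(f_n)$ and $f^{[n]}=\Phi_\pi(0)$. So $\delta(f,f^{[n]})=\operatorname{artanh}\|f_n\|$ on $E$. Passing to a.e. convergent subsequences, we see that $f^{[n]}\to f$ in $L^2(E)$ if and only if $f_n\to0$ in $L^2(E)$. If $\alpha_n\to0$, then $\nu_n^L\to m\cdot1$ by Theorem 2. Lemma 8 now shows that convergence in $L^2(E)$ holds if and only if $m(E)=0$ or $\alpha_n\to0$.

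On $E_0$ convergence is automatic. Indeed, $f^{[n]}\to f$ weakly in $L^2$, and
$$\int_{E_0}\|f-f^{[n]}\|_{\rm HS}^2\,dm\le2\operatorname{Re}\int_{E_0}\operatorname{tr}(1-f^\dagger f^{[n]})\,dm\to0.\tag{16}$$
This proves (b). ∎

## 5. Proof of Theorem 4(c)

It suffices to treat $d=2$, since we can pad with zeros. We build blocks of small coefficients in which two reflected waves cancel, as in an interferometer. Truncating a block destroys the cancellation.

Throughout this section $z\in\mathbb T$, words consist of strict contractions, and $\|\cdot\|_2$ is the $L^2(m)$ norm. The estimate (16) also shows the following fact, which we use repeatedly: scalar Schur functions that converge coefficientwise to an inner function converge in $L^2$.

### 5.1. Scalar ingredients

**Lemma 9.** *Let $0<\varepsilon<1$ and $\eta>0$.*

*(i) There is an inner function $s[a_0,a_1,\dots]$ with all $|a_n|\le\varepsilon$.*

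*(ii) There is a finite scalar word $c$ with all $|c_n|\le\varepsilon$ such that $r=\Phi_c(0)$ satisfies $\|1-2|r|^2\|_2<\eta$.*

*Proof.* (i) This is known from [K1]. Take $a_n=\varepsilon$ when $n$ is a square and $a_n=0$ otherwise. Theorem 2 gives $\nu_n\to m$. Since $a_n\not\to0$, Lemma 8 gives $m(E)=0$.

(ii) Choose $M$ with $2^{-1/M}>1-\varepsilon^2$, and divide $\mathbb T$ into equal arcs $I_1,\dots,I_M$. Let $h_j$ be outer, with $|h_j|^2=\frac12$ on $I_j$ and $|h_j|^2=\tau$ elsewhere. By Szegő's formula [Si, Section 2.7], its Schur parameters $a_n$ satisfy
$$\prod_n(1-|a_n|^2)=\exp\int\log(1-|h_j|^2)\,dm=2^{-1/M}(1-\tau)^{1-1/M}.$$
For small $\tau$ they therefore have modulus less than $\varepsilon$, and they tend to zero. The Schur approximants of $h_j$ converge in $L^2$ by Theorem 4(b).

Letting $\tau\to0$ and truncating late enough, we obtain words $c^{j,l}$ with entries bounded by $\varepsilon$ such that
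$$|\Phi_{c^{j,l}}(0)|^2\to\tfrac12\,1_{I_j}\quad\text{in measure as }l\to\infty .$$
Let $c^l$ be the concatenation of $c^{1,l},\dots,c^{M,l}$. The maps $\Phi$ are isometries for $\delta$, so the triangle inequality gives
$$\big|\delta(0,\Phi_{c^l}(0))-\delta(0,\Phi_{c^{j,l}}(0))\big|\le\sum_{i\ne j}\delta(0,\Phi_{c^{i,l}}(0)).$$
On $I_j$ the right side tends to zero in measure. Hence $|\Phi_{c^l}(0)|^2\to\frac12$ in measure on $\mathbb T$, and so in $L^2$. ∎

### 5.2. Scattering equations

To a word $\pi$ of length $\ell$ associate the equations
$$v_n=\gamma_nu_n+z\rho_n^Rv_{n+1},\qquad u_{n+1}=\rho_n^Lu_n-z\gamma_n^\dagger v_{n+1}\qquad(0\le n<\ell),\tag{17}$$
where $\rho_n^{L},\rho_n^R$ are now the defect operators of $\gamma_n$.

Given $u_0$ and a contraction $h$, there is a unique solution with $v_\ell=hu_\ell$. By (6) it has $v_0=\Phi_\pi(h)u_0$. Write $u_\ell=M_\pi(h)u_0$. Each map $(u_n,v_{n+1})\mapsto(v_n,u_{n+1})$ is unitary. Taking inner products of two solutions and summing over $n$ gives
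$$1-\Phi_\pi(h)^\dagger\Phi_\pi(\hat h)=M_\pi(h)^\dagger(1-h^\dagger\hat h)M_\pi(\hat h).\tag{18}$$

Let $E_{ij}$ be the $2\times2$ matrix units.

**Lemma 10.** *Let $\{i,j\}=\{1,2\}$, $|\theta|=1$ and $|g|\le1$. For every word $\pi$,*
$$|g|\le|\Phi_\pi(\theta E_{jj})e_1|+|\Phi_\pi(\theta E_{jj}+gE_{ii})e_1| .$$

*Proof.* Call the two arguments $h,\hat h$ and the two vectors $x,\hat x$. We have
$$1-h^\dagger h=1-h^\dagger\hat h=E_{ii},\qquad1-\hat h^\dagger\hat h=(1-|g|^2)E_{ii}.$$
The $(1,1)$ entries of the three corresponding cases of (18) give
$$(1-|x|^2)(1-|\hat x|^2)=(1-|g|^2)\,|1-x^\dagger\hat x|^2\le(1-|g|^2)(1+|x||\hat x|)^2 .$$
Rearranging, $|g|(1+|x||\hat x|)\le|x|+|\hat x|$. ∎

For a scalar word $c$ of length $\ell$, the inputs $u_0,v_\ell$ determine a unique solution of (17), and
$$\begin{pmatrix}v_0\\u_\ell\end{pmatrix}=\begin{pmatrix}r&\hat t\\t&\beta\end{pmatrix}\begin{pmatrix}u_0\\v_\ell\end{pmatrix}.$$
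This matrix is unitary, and $r=\Phi_c(0)$ has $|r|<1$. Each transfer map $(v_{n+1},u_{n+1})\mapsto(v_n,u_n)$ has determinant $z$, and their product has determinant $\hat t/t$. Together with unitarity, this gives
$$\hat t=z^\ell t,\qquad\beta=-\bar r\,\hat t/\bar t.\tag{19}$$

Let $c^\sharp=(\bar c_{\ell-1},\dots,\bar c_0)$. The substitution $u_j^\sharp=z^{\ell-j+1}v_{\ell-j}$, $v_j^\sharp=-z^{\ell-j}u_{\ell-j}$ turns a solution for $c$ into a solution for $c^\sharp$. Hence
$$r^\sharp=-\beta/z,\qquad\hat t^{\,\sharp}=z^\ell t=\hat t.\tag{20}$$

### 5.3. The block

Let $\theta=s[a_0,a_1,\dots]$ and $\tilde\theta=s[\tilde a_0,\tilde a_1,\dots]$ be inner, with all parameters in the open disc. Let $c$ be a scalar word of length $\ell$ with scattering data $r,t,\hat t,\beta$. Let $\Gamma_N$ be the concatenation of the three matrix words
$$(a_0,\dots,a_{N-1},\overline{\tilde a_{N-1}},\dots,\overline{\tilde a_0})\,E_{22},\qquad c\,E_{21},\qquad c^\sharp E_{12}.$$

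**Lemma 11.** *As $N\to\infty$,*
$$\|\Phi_{\Gamma_N}(\tilde\theta E_{11})-\theta E_{22}\|_2\to\|1-2|r|^2\|_2 .$$
*If $g_N$ is the $(1,1)$ entry of $\Phi_{\Gamma_N}(0)$, then*
$$\|\Phi_{\Gamma_N}(0)-\theta E_{22}-g_NE_{11}\|_2\to0,\qquad\|g_N\|_2\to\big\||r|^2\big\|_2 .$$

*Proof.* Let $H=\Phi_{\Gamma_N}(yE_{11})$, where $y=\tilde\theta$ or $y=0$. The first $N$ Taylor coefficients of $H$ agree with those of $\theta E_{22}$. So $H_{22}\to\theta$ in $L^2$. Since $H$ is a contraction, $H_{12}$ and $H_{21}$ tend to zero in $L^2$.

We compute $H_{11}$ from (17). A coefficient $xE_{ij}$ couples the components $u^{(j)}$ and $v^{(i)}$ by the scalar equations. The other components propagate freely, by $u_{n+1}=u_n$ and $v_n=zv_{n+1}$. Let $n_1=2N$, $n_2=2N+\ell$ and $n_3=2N+2\ell$ be the ends of the three parts. Take $u_0=e_1$ and $v_{n_3}=yE_{11}u_{n_3}$.

Free propagation gives $u^{(1)}_{n_1}=1$ and $v^{(2)}_{n_2}=0$. The second part therefore produces $v^{(2)}_{n_1}=r$ and $u^{(1)}_{n_2}=t$. Consequently $u^{(1)}_{n_3}=t$ and $v^{(1)}_{n_3}=yt$.

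The first part has inputs $u_0^{(2)}=0$ and $v^{(2)}_{n_1}=r$. By (20) applied to that part,
$$u^{(2)}_{n_2}=u^{(2)}_{n_1}=-z\tilde\theta_Nr,\qquad\tilde\theta_N:=s[\tilde a_0,\dots,\tilde a_{N-1},\bar a_{N-1},\dots,\bar a_0,0,0,\dots].$$
The third part then gives, by (19) and (20),
$$v^{(1)}_{n_2}=\beta r\tilde\theta_N+\hat t\,ty=\frac{\hat t}{\bar t}\big(|t|^2y-|r|^2\tilde\theta_N\big).$$
Since $H_{11}=v_0^{(1)}=z^{n_2}v^{(1)}_{n_2}$, we obtain
$$|H_{11}|=\big|(1-|r|^2)y-|r|^2\tilde\theta_N\big| .$$
Finally, $\tilde\theta_N\to\tilde\theta$ in $L^2$ and $|\tilde\theta|=1$. Both assertions follow. ∎

The same lemma holds with the indices $1$ and $2$ interchanged.

### 5.4. The induction

Put $\varepsilon_k=2^{-k}$. By Lemma 9(i), choose inner functions $\theta_k$, $k\ge1$, with parameters bounded by $\varepsilon_k$. Let $P_k=E_{22}$ for odd $k$ and $P_k=E_{11}$ for even $k$.

We construct words $\pi_k$, each extending the previous one, such that
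$$\|\Phi_{\pi_k}(\theta_kP_k)e_1\|_2<\tfrac1{10}.\tag{21}$$
The empty word serves as $\pi_1$.

Suppose $\pi_k$ is given. By (6), $\Phi_{\pi_k}$ is Lipschitz on the closed matrix unit ball, uniformly for $z\in\mathbb T$. Let $\kappa$ be a Lipschitz constant. Choose $\eta\in(0,\frac1{10})$ so small that (21) remains true after $\kappa\eta$ is added to its left side.

Take $c$ from Lemma 9(ii) for $\varepsilon_k$ and $\eta$. Form $\Gamma_N$ from $\theta=\theta_k$, $\tilde\theta=\theta_{k+1}$ and $c$, interchanging the indices if $k$ is even. Put $\pi_{k+1}=\pi_k\Gamma_N$. Let $\pi_k^\circ$ be $\pi_k$ followed by the first $N$ letters of $\Gamma_N$. For all sufficiently large $N$, three statements hold.

1. Inequality (21) holds for $k+1$. This follows from the first assertion of Lemma 11 and the choice of $\eta$.

2. $\|\Phi_{\pi_k^\circ}(0)e_1\|_2<\frac1{10}$. This follows from (21), because the Schur approximants of $\theta_k$ converge to $\theta_k$ in $L^2$.

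3. $\|\Phi_{\pi_{k+1}}(0)e_1\|_2>\frac3{10}$. Indeed, by Lemma 10, the second assertion of Lemma 11 and (21), the lower limit of this norm as $N\to\infty$ is at least
$$\big\||r|^2\big\|_2-\tfrac1{10}\ge\tfrac{1-\eta}2-\tfrac1{10}>\tfrac3{10}.$$

Fix such an $N$. This completes the induction step.

The words $\pi_k$ define an infinite sequence $(\alpha_n)$ of strict contractions, hence a non-trivial measure. The letters added at step $k$ have norm at most $\varepsilon_k$, so $\alpha_n\to0$.

Both $\Phi_{\pi_k^\circ}(0)$ and $\Phi_{\pi_{k+1}}(0)$ are Schur approximants of this measure, of orders tending to infinity with $k$. By statements 2 and 3, their $L^2$ distance exceeds $\frac15$ for every $k$. So $(f^{[n]})$ is not Cauchy in $L^2$. ∎

## References

- **[BRZ]** J. Breuer, E. Ryckman, M. Zinchenko, *Right limits and reflectionless measures for CMV matrices*, Comm. Math. Phys. 292 (2009); arXiv:0902.1571.
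- **[CGVWW]** C. Cedzich, F. A. Grünbaum, L. Velázquez, A. H. Werner, R. F. Werner, *A quantum dynamical approach to matrix Khrushchev's formulas*, Comm. Pure Appl. Math. 69 (2016); arXiv:1405.0985.
- **[DHKT]** M. Derevyagin, O. Holtz, S. Khrushchev, M. Tyaglov, *Szegő's theorem for matrix orthogonal polynomials*, J. Approx. Theory 164 (2012); arXiv:1104.4999.
- **[DPS]** D. Damanik, A. Pushnitski, B. Simon, *The analytic theory of matrix orthogonal polynomials*, Surv. Approx. Theory 4 (2008); arXiv:0711.2703.
- **[GV]** F. A. Grünbaum, L. Velázquez, *A generalization of Schur functions: applications to Nevanlinna functions, orthogonal polynomials, random walks and unitary and open quantum walks*, Adv. Math. 326 (2018); arXiv:1702.04032.
- **[K1]** S. Khrushchev, *Schur's algorithm, orthogonal polynomials, and convergence of Wall's continued fractions in $L^2(\mathbb T)$*, J. Approx. Theory 108 (2001).
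- **[K2]** S. Khrushchev, *Classification theorems for general orthogonal polynomials on the unit circle*, J. Approx. Theory 116 (2002).
- **[MNT]** A. Máté, P. Nevai, V. Totik, *Asymptotics for the ratio of leading coefficients of orthonormal polynomials on the unit circle*, Constr. Approx. 1 (1985).
- **[Sa]** A. Sakhnovich, *Interpolation Khrushchev-type formulas for structured operators, inequalities and asymptotic relations*, arXiv:2407.10122.
- **[Si]** B. Simon, *Orthogonal Polynomials on the Unit Circle*, Parts 1 and 2, Amer. Math. Soc., 2005.
- **[VA]** W. Van Assche, *Rakhmanov's theorem for orthogonal matrix polynomials on the unit circle*, J. Approx. Theory 146 (2007); arXiv:math/0606334.
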